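# Transport of a Tracer in an Active Bath: Mean-field Theory at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a passive tracer in a dense bath of interacting active particles in dimension $d\ge2$. In the mean-field limit the tracer obeys a nonlinear generalized Langevin equation, whose long-time behavior we analyze without a closure approximation. For every coupling strength and applied force, we prove that a velocity, a differential mobility and a positive diffusion matrix exist, and that the centered, rescaled displacement converges to Brownian motion. The bounds are uniform in the propulsion of the bath. At weak coupling we obtain explicit transport coefficients with error estimates. For an active Ornstein–Uhlenbeck bath of activity $D_b$, we prove at any coupling that the diffusivity returns to its bare value as $D_b^{-1/2}$, with an explicit amplitude. This replaces the $D_b^{1/2}$ growth predicted by self-consistent mean-field theory.

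## I. Introduction

A colloid surrounded by swimming bacteria can diffuse much faster than it does in water [1], and such tracers have become standard probes of active media [2]. Their diffusivity and mobility need not obey the Einstein relation. Both must therefore be computed from the dynamics, including the disturbance that the tracer leaves in the bath.

Existing calculations rely on a small parameter or a closure. Burkholder and Brady treated dilute suspensions [3]. Slow or dragged probes were studied in Refs. [4–7], where the friction can be negative and a symmetric probe can move spontaneously. Recently, Woo, Choi and Rieger expressed the force on a weak probe in an ideal bath through the scattering function of a free bath particle, for prescribed or quasistatic probe motion [8].

For dense soft baths, linearizing Dean's equation [9] gives a generalized Langevin equation (GLE). Its transport coefficients are known to second order in the coupling [10–12], and in equilibrium the coupling can only reduce the diffusivity [13]. Feng and Hou extended this approach to active baths [14]. Using Markovian and Gaussian approximations, they obtained self-consistent equations predicting $D_{\rm eff}\propto\sqrt{D_b}$ at large activity. They later gave a second-order calculation [15]. Limit theorems for tracers in Gaussian flows [16] omit the back-reaction on the field. To our knowledge, even the existence of the transport coefficients has not been established for the active GLE.

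Here we correct the active noise of Ref. [14] and then study the full nonlinear GLE. The main step is to show that the tracer forgets its history at any coupling, although the memory decays only algebraically. We adapt block couplings for chains with infinite memory [17,18] and couplings based on Girsanov's theorem [19]. The resulting estimates control the long-time limit both at weak coupling and at large activity.

Section II derives the GLE, and Sec. III states the results on transport. The proofs are in Appendix A.

## II. Model and Theory

### A. Equations of Motion

A tracer at $x$ and bath particles at $r_i$, with number density $\bar\rho$, move in $d\ge2$ dimensions at temperature $T>0$:

$$dx=\mu_t\Big[f-\nabla_x\sum_iU(x-r_i)\Big]dt+\sigma\,dW,\tag{1}$$

$$dr_i=\Big[f_i-\mu_b\nabla_i\Big(\sum_{j\ne i}V(r_i-r_j)+U(r_i-x)\Big)\Big]dt+\sqrt{2\mu_bT}\,dW_i .\tag{2}$$

Here $f$ is a constant force, $\sigma^2=2D_0=2\mu_tT$, and $U,V$ are radial potentials. The propulsion velocities $f_i$ are independent copies of a stationary isotropic process, unaffected by the positions and thermal noises. This includes active Brownian, run-and-tumble and active Ornstein–Uhlenbeck particles (AOUPs).

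A free bath particle has the scattering function

$$F_k(t)=e^{-\lambda_k|t|}F^A_k(t),\qquad \lambda_k=\mu_bTk^2,\qquad F_k^A(t)=\big\langle e^{ik\cdot\int_0^tf_i\,ds}\big\rangle .\tag{3}$$

For AOUPs, with correlation $(D_b/\tau_b)e^{-|t|/\tau_b}$ per component,

$$F^A_k(t)=\exp\big[-k^2D_b\tau_b\big(|t|/\tau_b-1+e^{-|t|/\tau_b}\big)\big].\tag{4}$$

### B. Density Fluctuation of the Bath

Write $U_k,V_k$ for Fourier transforms and $\int_k=(2\pi)^{-d}\int d^dk$. The mean-field limit is $\bar\rho\to\infty$ with $g_k=\sqrt{\bar\rho}\,U_k$ and $\alpha_k=\bar\rho V_k$ fixed. We assume

$$g^2:=\sup_kg_k^2+\int_kk^3g_k^2<\infty,\qquad \alpha_k\ge0,\qquad\sup_k(1+k)\alpha_k<\infty .\tag{5}$$

The coupling $g$ need not be small. Gaussian potentials satisfy (5). So do the harmonic potentials of Ref. [14] in $d=2,3$, whose transforms are $O(k^{-d-1})$ and nonnegative [20].

The tracer is inserted at the origin at $t=0$. In the mean-field limit, $\psi_k=\bar\rho^{-1/2}\sum_ie^{-ik\cdot r_i}$ obeys (Appendix A.1)

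$$\psi_k(t)=\psi_k^0(t)-\mu_bk^2\int_{-\infty}^tF_k(t-s)\big[\alpha_k\psi_k(s)+g_ke^{-ik\cdot x_s}\mathbf 1_{s>0}\big]ds,\tag{6}$$

where $\psi^0_k$ is Gaussian with correlation $F_k(t)$. Denote Laplace transforms by a tilde and put $\mathcal E_k(s)=1+\alpha_k\mu_bk^2\tilde F_k(s)$. The solution of (6) is

$$\psi_k(t)=\varphi_k(t)-g_k\int_0^t\chi_k(t-s)e^{-ik\cdot x_s}ds .$$

The field $\varphi_k$ is stationary and Gaussian, with correlation $S_k(t)$, and

$$\tilde\chi_k=\frac{\mu_bk^2\tilde F_k}{\mathcal E_k},\qquad \int_{-\infty}^\infty e^{i\omega t}S_k(t)\,dt=\frac{2\,{\rm Re}\,\tilde F_k(-i\omega)}{|\mathcal E_k(-i\omega)|^2}.\tag{7}$$

This is the random-phase form. For $V=0$ it reduces to the kernels of Ref. [8].

The kernels of Ref. [14] differ from (7). That derivation uses $\delta(r-r_i(t))\delta(r'-r_i(t'))=\delta(r-r_i(t))\delta(r-r')$ at unequal times. For $V=0$ it leads to

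$$S_k(0)=1+\frac{D_b}{\mu_bT(1+\lambda_k\tau_b)},\tag{8}$$

whereas independent particles have $S_k(0)=1$ at every activity.

### C. Generalized Langevin Equation of the Tracer

The bath force is $-\int_kik\,g_k\psi_ke^{ik\cdot x}$. With $w=\mu_tf$, Eq. (1) becomes

$$dx_t=b_t\,dt+\sigma\,dW_t,\qquad b_t=w+u(x_t,t)+M_t,\qquad M_t=\int_0^tK(x_t-x_s,t-s)\,ds .\tag{9}$$

The field $u(y,t)=-\mu_t\int_kik\,g_k\varphi_k(t)e^{ik\cdot y}$ is centered, Gaussian and independent of $W$. Its covariance $\Gamma$ and the memory kernel $K$ are

$$\Gamma(y,t)=\mu_t^2\int_kkk^{\mathsf T}g_k^2S_k(t)e^{ik\cdot y},\qquad K(y,t)=-\mu_t\int_kk\,g_k^2\chi_k(t)\sin(k\cdot y).\tag{10}$$

All theorems below concern Eq. (9). The mean-field limit is thus taken before the long-time limit.

### D. Noise Correlations

**Lemma 1.** *There are Hilbert-space-valued kernels $G_k(t)$, $t\ge0$, with $S_k(t)=\int_0^\infty(G_k(s),G_k(s+|t|))\,ds$, such that for every propulsion process*

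$$\int_0^\infty e^{\lambda_kt}\|G_k(t)\|^2dt\le2,\qquad|S_k(t)|\le2e^{-\lambda_k|t|/2},\qquad|\chi_k(t)|\le\mu_bk^2\Big(1+\frac{\alpha_k}T\Big)e^{-\lambda_kt/2}.\tag{11}$$

We can therefore represent $\varphi$ as the causal convolution of $G$ with a Hilbert-space-valued space-time white noise $\xi$. We write $u^{\Delta}$ for the part of $u$ generated by the noise in a time interval $\Delta$. Integrating (11) over $k$ gives, for $d\ge2$,

$$\int_k(k^2+k^3)g_k^2\int_\tau^\infty\|G_k\|^2ds\le\frac C{(1+\tau)^2},\tag{12a}$$

$$\int_\tau^\infty\sup_y|K(y,s)|\,ds\le\frac C{1+\tau},\tag{12b}$$

$$\int_kg_k^2\int_0^\infty\big[(k^4+k^5)s^2\|G_k\|^2+k^2s|\chi_k|\big]ds\le C.\tag{12c}$$

## III. Tracer Diffusion and Mobility

### A. Arbitrary Coupling

**Theorem 1.** *Assume (5). For every force $f$ there are a vector $v$ and a positive definite matrix $D$ such that, for every $\epsilon>0$ and $t\ge1$,*

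$$\langle x_t\rangle=vt+O(t^\epsilon),\qquad{\rm Cov}(x_t)=2Dt+O(t^{1/2+\epsilon}).\tag{13}$$

*As $n\to\infty$, the process $(x_{nt}-vnt)/\sqrt n$ converges in law to Brownian motion with covariance $2Dt$. The velocity is differentiable in $f$, and*

$$\frac{\partial v}{\partial f}=\mu_t\lim_{t\to\infty}\frac{{\rm Cov}(x_t,W_t)}{\sigma t}.\tag{14}$$

*The constants in (13), and positive upper and lower bounds on $D$, depend only on $\epsilon,d,T,\mu_t,\mu_b$ and on upper bounds for $g$, $\sup_k\alpha_k$ and $|f|$. They do not depend on the propulsion.*

At $f=0$, isotropy gives $v=0$ and makes both matrices scalar. We call them $D_{\rm eff}$ and $\mu_{\rm eff}$.

The theorem shows that $D_{\rm eff}$ is bounded as a function of activity at every fixed coupling. It also covers baths with negative drag. Within Eq. (9), neither spontaneous motion nor self-trapping can produce anomalous diffusion at long times, although the transients may be long.

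The proof uses only (12). It therefore also applies, at fixed parameters, to the nonlinear GLE of Ref. [14] with the memory started at $t=0$. There the thermal kernels are exponentials of rate $\mu_bk^2(T+\alpha_k)$, and the active noise kernel is bounded by $C\min(k,k^{-1})e^{-c\min(k^2,1)t}$, so (12) holds.

### B. Weak Coupling

**Theorem 2.** *As $g\to0$, uniformly in the propulsion,*

$$\mu_{\rm eff}=\mu_t-\frac{\mu_t^2}d\int_kk^2g_k^2\int_0^\infty t\big[\chi_k(t)+\mu_tk^2S_k(t)\big]e^{-D_0k^2t}dt+O(g^{11/5}),\tag{15}$$

$$D_{\rm eff}=T(2\mu_{\rm eff}-\mu_t)+\frac{\mu_t^2}d\int_kk^2g_k^2\int_0^\infty S_k(t)e^{-D_0k^2t}dt+O(g^{11/5}).\tag{16}$$

The second-order terms have the structure found formally in Refs. [10,11], with the kernels (7). The theorem adds that they remain valid when $t\to\infty$ is taken first. We do not expect the error exponent to be optimal.

### C. Effective Temperature

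By Bochner's theorem, $F_k^A(t)=\int p_k(d\nu)\cos\nu t$ for a probability measure $p_k$. Parseval's identity turns (15) and (16) into

$$D_{\rm eff}-T\mu_{\rm eff}=\frac{2\mu_t^2}{\pi d}\int_kk^2g_k^2\int_0^\infty\frac{2D_0k^2\omega}{(D_0^2k^4+\omega^2)^2}\,\frac{\omega\,{\rm Re}\,\tilde F_k-\lambda_k\,{\rm Im}\,\tilde F_k}{|\mathcal E_k|^2}\,d\omega+O(g^{11/5}),\tag{17}$$

with $\tilde F_k$ and $\mathcal E_k$ evaluated at $s=-i\omega$. The last numerator equals

$$\int p_k(d\nu)\,\frac{2\lambda_k\omega\nu^2}{[\lambda_k^2+(\omega-\nu)^2][\lambda_k^2+(\omega+\nu)^2]}\ge0 .$$

Thus $T_{\rm eff}=D_{\rm eff}/\mu_{\rm eff}$ exceeds $T$ at order $g^2$ for every nonzero propulsion. Without propulsion, this order obeys the Einstein relation.

### D. Large Activity

**Theorem 3.** *Consider an AOUP bath with fixed $\tau_b$ and any fixed $g_k,\alpha_k$ satisfying (5). As $D_b\to\infty$, for every $\epsilon>0$,*

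$$D_{\rm eff}=\mu_tT+\frac{\mu_t^2}d\sqrt{\frac{\pi\tau_b}{2D_b}}\int_k|k|\,g_k^2+O(D_b^{-3/4+\epsilon}),\qquad\mu_{\rm eff}=\mu_t+O(D_b^{-3/4+\epsilon}).\tag{18}$$

The diffusivity approaches its bare value from above, with an amplitude independent of $V$. The mechanism is that fast particles pass through a soft tracer. Encounters occur at a rate proportional to the bath speed, while the squared displacement per encounter falls as its inverse square. A nonmonotonic diffusivity has also been reported for a particle driven by a single partner on a ring [21].

The $\sqrt{D_b}$ law of Ref. [14] therefore fails in the mean-field limit of the model. This does not contradict its simulations of stiff particles at moderate density, or the hard-core theory of Ref. [3]. Those regimes lie outside this limit.

## IV. Conclusion

We have shown that the nonlinear mean-field GLE of a tracer in an active bath has normal transport at every coupling, with bounds uniform in the propulsion. Equations (15), (16) and (18) give the transport coefficients with controlled errors in two regimes.

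We have no closed formula when both coupling and activity are moderate. The proofs require $d\ge2$ and $T>0$. Exchanging the long-time and high-density limits, which would carry the results to finite density, remains open.

## Appendix A: Derivation Details

We write $\|\cdot\|_p$ for the $L^p$ norm. The symbol $\lesssim$ hides constants that may depend on $p$, $\epsilon$ and the fixed parameters. They never depend on the time horizon $n\ge2$ or on the activity.

### 1. The density equation

We use the standard comparison with independent particles [22]. Take smooth potentials, a periodic box of volume $\Omega$, and a bounded time interval. Start from independent uniform positions. Let $r_i^0$ be the free trajectories driven by the same noises, let $\psi^0$ be their density field, and put $\delta r_i=r_i-r_i^0$.

The potential $\Psi$ felt by a bath particle has modes $\Psi_q=\bar\rho^{-1/2}(\alpha_q\psi_q+g_qe^{-iq\cdot x}\mathbf 1_{t>0})$. Since $|\psi_q-\psi_q^0|\le q\Omega\sqrt{\bar\rho}\max_i|\delta r_i|$,

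$$\sup|\nabla\Psi|\le C\max_i|\delta r_i|+C\bar\rho^{-1/2}\Big(1+\sum_qq|\alpha_q\psi_q^0|\Big).$$

The modes $\psi_q^0$, $q\neq0$, have bounded moments. Gronwall's inequality gives $\max_i|\delta r_i|=O(\bar\rho^{-1/2})$ in every $L^p$. Consequently $\delta r_i=-\mu_b\int\nabla\Psi(r_i^0(s),s)ds+O(\bar\rho^{-1})$.

Expanding $e^{-ik\cdot r_i}$ in $\delta r_i$ yields

$$\psi_k(t)=\psi_k^0(t)-\mu_b\int^tds\,\frac1\Omega\sum_q(k\cdot q)\sqrt{\bar\rho}\,\Psi_q(s)\,\frac1{\bar\rho}\sum_ie^{iq\cdot r_i^0(s)-ik\cdot r_i^0(t)}+O(\bar\rho^{-1/2}).$$

By independence, the last factor is $\Omega\delta_{qk}F_k(t-s)+O(\bar\rho^{-1/2})$, and $\psi^0$ converges to a Gaussian field. Equation (6) is the infinite-volume, stationary version of this limit equation.

### 2. Proof of Lemma 1

The function $F_k^A$ is real and positive definite, so it has the Bochner representation of Sec. III.C. Hence

$$\tilde F_k(s)=\tfrac12\int p_k(d\nu)\sum_\pm(s+\lambda_k\pm i\nu)^{-1}$$

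has positive real part for ${\rm Re}\,s>-\lambda_k$. In that half-plane $|\mathcal E_k|\ge1$.

Realize $\nu$ as a function of a uniform variable on $(0,1)$, and set

$$G^0_k(t)=\sqrt{2\lambda_k}\,e^{-\lambda_kt}(\cos\nu t,\sin\nu t)\in L^2((0,1);\mathbb R^2).$$

This kernel has autocorrelation $F_k$, and $\int e^{\lambda_kt}\|G_k^0\|^2dt=2$. Define $\tilde G_k=\tilde G_k^0/\mathcal E_k$.

By the Paley–Wiener and Plancherel theorems on ${\rm Re}\,s=-\lambda_k/2$, division by $\mathcal E_k$ preserves causality and does not increase the weighted $L^2$ norm. This proves the first bound and gives $\int e^{\lambda_kt}\chi_k^2dt\le\mu_b^2k^4/\lambda_k$. The other two bounds follow by Cauchy–Schwarz, using the representation of $S_k$ and the equation $\chi_k=\mu_bk^2(F_k-\alpha_kF_k*\chi_k)$. ∎

### 3. Moment bounds

**Lemma 2.** *Let $Z$ be a centered homogeneous Gaussian field with $\langle|Z(0)|^2\rangle\le s^2$ and $\langle|Z(y)-Z(0)|^2\rangle\le s^2|y|$. Then $Z^*=\sup_y|Z(y)|/\sqrt{\ln(e+|y|)}$ satisfies $\|Z^*\|_p\le C_ps$. For any random point $Y$, however it depends on $Z$,*

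$$\|Z(Y)\|_p\le C_ps\,\|\ln(e+|Y|)\|_p^{1/2}.$$

*Proof.* By the Dudley and Borell inequalities [23], the supremum of $|Z|$ on a unit cube exceeds $\theta s$ with probability at most $Ce^{-c\theta^2}$. Summing over cubes gives, for large $\theta$,

$$P(Z^*>\theta s)\le C\sum_{z\in\mathbb Z^d}(e+|z|)^{-c'\theta^2}.$$

This bounds all moments of $Z^*$. Hölder's inequality gives the second claim. ∎

By (12a), the lemma applies to $u^{(t',t-\tau]}(\cdot,t)$ with $s=C/(1+\tau)$, for any $t'\ge-\infty$. By (12b), $M_t$ is bounded.

Given $\xi$, Girsanov's theorem constructs the solution of (9), uniquely in law, until it leaves a ball. The quantity $X=\sup_{t\le n}|x_t|$ obeys

$$X\le\sigma\sup_{t\le n}|W_t|+Cn+\sqrt{\ln(e+X)}\int_0^nu^*(t)\,dt .$$

There is therefore no explosion, and $\|X\|_p\lesssim n^2$. For $t\lesssim n$ and any $Y$ whose moments are polynomial in $n$, Lemma 2 now gives

$$\|b_t\|_p\lesssim\sqrt{\ln n},\qquad\|u^{(-\infty,t-\tau]}(Y,t)\|_p\lesssim\frac{\sqrt{\ln n}}{1+\tau}.\tag{A1}$$

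We say that a functional $a_t$ of the history has **size** $B$ if it admits window approximations as follows. For each $\tau\ge1$, $a_t^{[\tau]}$ is a fixed function of the tracer increments in $[t-\tau,t]$ and of the noise in that interval as seen from $x_t$. For all $p$ and $\epsilon$, we require

$$\|a_t\|_p\lesssim Bn^\epsilon\quad(t\le n),\qquad\|a_t-a_t^{[\tau]}\|_p\lesssim Bn^\epsilon/\tau\quad(\tau\le t\le n).\tag{A2}$$

The drift $b_t$ has size 1. To obtain $b_t^{[\tau]}$, discard the noise and memory older than $\tau$, and use (A1) and (12b).

### 4. Loss of memory

**Lemma 3.** *Let $\epsilon>0$ and $s\le n$. The system can be coupled to a second, freshly inserted system, denoted by primes, which is independent of the first system's history up to time $s$. Under this coupling,*

$$\Big\|\sup_{t\le n}|A(s+t)-A(s)-A'(t)|\Big\|_p\lesssim Bn^\epsilon\tag{A3}$$

*whenever $A$ is the time integral of a functional of size $B$. The same holds for $A=x$ and $A=W$, with $B=1$.*

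*Proof.* For bounded $n$ the moment bounds suffice, so let $n$ be large. Shift time so that $s=0$. Fix a small $\eta>0$, put $\ell=n^\eta$, and cover $(0,n]$ by blocks $\Delta_j=(j\ell,(j+1)\ell]$.

*Construction.* The datum of block $j$ consists of the noise in $\Delta_j$, translated by $-x_{j\ell}$, and the path $x_t-x_{j\ell}$. Given the past, the translated noise is again white.

Start the primed system with independent past noise and no memory. Let $\mathcal G_j$ be the joint history at time $j\ell$. Given $\mathcal G_j$, draw the two data from a maximal coupling of their conditional laws. Each system then has its correct law, and the primed one has the stated independence. Call a block a *success* if its two data coincide.

Suppose the primed system received the unprimed datum. Its position would be $\hat x_t=x'_{j\ell}+x_t-x_{j\ell}$; call its drift $\hat b_t$. By Girsanov's theorem, the relative entropy of the two conditional laws is

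$$H_j=\frac1{2\sigma^2}\Big\langle\int_{\Delta_j}|b_t-\hat b_t|^2dt\,\Big|\,\mathcal G_j\Big\rangle .$$

The Pinsker and Bretagnolle–Huber inequalities [24] state that the failure probability is at most $\sqrt{H_j/2}$ and the success probability is at least $\frac12e^{-H_j}$.

*Entropy estimates.* Suppose the preceding $m\ge0$ blocks succeeded, and put $t_*=(j-m)\ell$. The noise and memory after $t_*$ cancel in the drift difference. Therefore

$$|b_t-\hat b_t|\le\beta_{j,m}(t):=|u^{(-\infty,t_*]}(x_t,t)|+|u'^{(-\infty,t_*]}(\hat x_t,t)|+\frac C{1+t-t_*}.$$

Define $H_{j,m}=(2\sigma^2)^{-1}\langle\int_{\Delta_j}\beta_{j,m}^2dt\,|\,\mathcal G_j\rangle$, whether or not those blocks succeeded. For $m\ge1$, Eq. (A1) gives

$$\|H_{j,m}\|_p\lesssim\frac{\ln n}{m^2\ell}.$$

Let $q_j$ be the conditional mean, given $\mathcal G_j$, of the oscillation of $x$ on $\Delta_j\cup\Delta_{j+1}$ plus that of $x'$ on $\Delta_j$. Then $\|q_j\|_p\lesssim\ell\sqrt{\ln n}$. Call $j$ *regular* if

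$$H_{j,m}\le\ell^{-1/2}m^{-2}\quad(1\le m\le j),\qquad\langle H_{j+1,1}|\mathcal G_j\rangle\le1,\qquad q_j\le\ell^2 .$$

These conditions are $\mathcal G_j$-measurable. By Markov's inequality with high moments, all indices are regular except with probability $O(n^{-p})$, for every $p$. At a regular index $j$ we have two estimates.

(i) After $m\ge1$ consecutive successes, block $j$ fails with probability at most $\ell^{-1/4}/m$. For large $n$, the sum of these bounds over $m\le n$ is at most $1/2$.

(ii) Given $\mathcal G_j$, block $j+1$ succeeds with probability at least $\ell^{-\kappa}$, where $\kappa$ is independent of $\eta$.

To prove (ii), note that for $t\in\Delta_{j+1}$,

$$\beta_{j+1,0}\le\beta_{j+1,1}+|u^{\Delta_j}(x_t,t)|+|u'^{\Delta_j}(\hat x_t,t)|+\frac C{1+t-(j+1)\ell}.$$

Given $\mathcal G_j$, both new fields are homogeneous and Gaussian. Apply Lemma 2 conditionally with $p=2$, taking $x_{j\ell}$ and $x'_{j\ell}$ as origins. Since $\ln^2(e+y)$ is concave, their conditional mean squares are at most $C\ln(e+q_j)/[1+t-(j+1)\ell]^2$. Hence $\langle H_{j+1}|\mathcal G_j\rangle\le C\ln\ell$, with $C$ independent of $\eta$. Jensen's inequality gives (ii).

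*Number of failures.* Group the blocks into trials. A trial starting at block $j$ ignores that block's outcome and ends at the first later failure. The next trial starts with the following block. Each trial contains at most two failures.

By (i) and (ii), a trial ends before meeting an irregular index or the horizon with conditional probability at most $1-\frac12\ell^{-\kappa}$. The total number $\mathcal N$ of failures therefore obeys

$$P(\mathcal N>2\ell^{\kappa+1}+4)\le e^{-\ell/2}+O(n^{-p}).$$

Since $\mathcal N\le n+1$, we obtain $\|\mathcal N\|_p\lesssim\ell^{\kappa+1}$.

*Discrepancy.* Let $\tau(t)$ be the time since the end of the last failed block, or since 0 if there is none. Set $\tau(t)=0$ inside failed blocks. The two window approximations coincide for $\tau\le\tau(t)$. With

$$e_t=|a_t|+\sum_{\tau=1,2,4,\dots\le t}\tau\,|a_t-a_t^{[\tau]}|,$$

we have $|a_t-a_t'|\le4(e_t+e_t')/(1+\tau(t))$. Hölder's inequality gives

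$$\int_0^n|a_t-a'_t|\,dt\lesssim\Big[\int_0^n(e_t+e_t')^{1/\eta}dt\Big]^\eta(\mathcal N+1)\,\ell .$$

By (A2), the $L^p$ norm of the right side is $\lesssim Bn^{(\kappa+4)\eta}$.

The increments of $x$ and $x'$ differ only in failed blocks. The largest block oscillation has $L^p$ norm $\lesssim\ell n^\eta$, so the same bound holds for $x$. It holds for $W$ because $\sigma W=x-\int b\,dt$. Taking $\eta$ small proves (A3). ∎

### 5. Proof of Theorem 1

*Means and covariances.* Suppose a locally bounded function satisfies

$$|\Phi(s+t)-\Phi(s)-\Phi(t)|\le C(1+s+t)^\beta,\qquad0\le\beta<1 .$$

Then $2^{-j}\Phi(2^jt)$ converges. Its limit is additive and locally bounded, hence linear, and differs from $\Phi$ by $O((1+t)^\beta)$.

Lemma 3 gives this hypothesis for $\langle A(t)\rangle$, with $\beta=\epsilon$. For $\bar A=A-\langle A\rangle$ it also gives

$$\|\bar A(2t)\|_2\le\sqrt2\,\|\bar A(t)\|_2+CBt^\epsilon .$$

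Iteration yields $\|\bar A(t)\|_2\lesssim B\sqrt t$ for $t\ge1$. The hypothesis then holds for covariances, with $\beta=\frac12+\epsilon$. For all processes in Lemma 3 we conclude that

$$\langle A(t)\rangle=ct+O(Bt^\epsilon),\qquad\|\bar A(t)\|_2\lesssim B\sqrt t,\qquad{\rm Cov}(A_1(t),A_2(t))=c_{12}t+O(B_1B_2t^{1/2+\epsilon}).\tag{A4}$$

This proves (13) and the upper bound on $D$.

*Brownian limit.* Put $m_4(t)=\|x_t-\langle x_t\rangle\|_4$ and $m_4^*(t)=\|\sup_{r\le t}|x_r-vr|\|_4$. Lemma 3 gives

$$m_4(2t)\le[2m_4(t)^4+Ct^2]^{1/4}+Ct^\epsilon,\qquad m_4^*(2t)\le2^{1/4}m_4^*(t)+m_4(t)+Ct^\epsilon .$$

Since $2^{1/4}<\sqrt2$, both quantities are $O(\sqrt t)$.

Repeated use of Lemma 3 approximates the path on $[0,n]$ by a concatenation of $\lfloor n^{1/4}\rfloor$ independent, identically distributed pieces. The uniform error is $O(n^{1/4+\epsilon})$ in $L^2$. The bound on $m_4$ gives Lyapunov's condition. The bound on $m_4^*$ makes the largest centered excursion within a piece $O(n^{7/16})$. Donsker's theorem for triangular arrays gives the Brownian limit.

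*Mobility.* Replacing $w$ by $w+h$ multiplies the path law by $\exp(h\cdot W_t/\sigma-h^2t/2\sigma^2)$. For $h^2t\le1$, Cauchy–Schwarz and (A4) give

$$\langle x_t\rangle_{w+h}=\langle x_t\rangle_w+\sigma^{-1}{\rm Cov}(x_t,W_t)h+O(h^2t^{3/2}).$$

Let $\Lambda=\lim{\rm Cov}(x_t,W_t)/\sigma t$, which exists by (A4). Then

$$v(w+h)-v(w)=\Lambda h+O\big(t^{\epsilon-1}+|h|t^{\epsilon-1/2}+h^2\sqrt t\big).$$

For $t=|h|^{-4/3}$ the error is $o(|h|)$. This proves (14).

*Positivity.* We use an entropy bound of fluctuation–response type [25]. Boost the path and the noise by setting $\hat x_t=x_t+ht$ and $\hat\xi(y,s)=\xi(y-hs_+,s)$, where $s_+=\max(s,0)$. The noise $\hat\xi$ is still white. The path $\hat x$ has drift $b_t+h$, while Eq. (9) would prescribe a drift $\hat b_t$ computed from $(\hat\xi,\hat x)$.

The noise part of $\hat b_t-b_t$ is a Gaussian field evaluated at $x_t$. Its kernel contains the factor $e^{ik\cdot h(t-s_+)}-1$, of modulus at most $k|h|(t-s)$. By (12c), Lemma 2 applies to it with scale $C|h|$, and the memory part is $O(|h|)$. The relative entropy of the boosted law with respect to the original law on $[0,n]$ is therefore $\lesssim h^2n\ln n$.

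Choose $h=c_0(n\ln n)^{-1/2}e$, with $e$ a unit vector and $c_0$ small. The laws of $x_n$ and $x_n+hn$ are then within $1/4$ in total variation. Chebyshev's inequality forces ${\rm Var}(e\cdot x_n)\gtrsim n/\ln n$. Comparing with (13) at one sufficiently large $n$ gives a uniform positive lower bound on $e\cdot De$. ∎

### 6. Proof of Theorem 2

Set $f=0$, and abbreviate $W_n$ to $W$ inside averages. Write $x_n=\sigma W_n+I+J$, with $I=\int_0^nu(x_t,t)dt$ and $J=\int_0^nM_tdt$. Define

$$\Theta=\int_0^ndt\int_0^t{\rm tr}\,\Gamma(x_t-x_s,t-s)\,ds,\qquad Q=\frac1\sigma\int_0^ndt\int_0^n\Gamma(x_t-x_s,t-s)\,dW_s .$$

In $Q$, we insert (10) and keep $e^{ik\cdot x_t}$ outside the Itô integral. Split $Q=Q_<+Q_>$ according to $s<t$ or $s>t$. All the vectors just defined have mean zero by reflection symmetry.

*Two exact identities.* We use Gaussian integration by parts [26]. At fixed path, the Girsanov weight is the exponential of a concave quadratic function of $\xi$. Each component of $I$ is linear in $\xi$ and so defines a direction in noise space.

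Differentiating the logarithm of the weight in these directions gives $Q$. The contracted derivatives of $I$ and of $\sigma W_n=x_n-I-J$ are $2\Theta$ and $-2\Theta$. Also, $Q_>$ has an adapted integrand, so $\sigma\langle Q_>\cdot W\rangle=\langle\Theta\rangle$. Hence

$$\langle|I|^2\rangle=2\langle\Theta\rangle+\langle Q\cdot I\rangle,\qquad\sigma\langle I\cdot W\rangle=\sigma\langle Q_<\cdot W\rangle-\langle\Theta\rangle .\tag{A5}$$

Together with (13) and (14), these give

$$\frac{\mu_{\rm eff}}{\mu_t}-1=\lim_{n\to\infty}\frac{\sigma\langle(Q_<+J)\cdot W\rangle-\langle\Theta\rangle}{\sigma^2dn},\qquad D_{\rm eff}=T(2\mu_{\rm eff}-\mu_t)+\lim_{n\to\infty}\frac{\langle|I+J|^2\rangle}{2dn}.\tag{A6}$$

*Sizes.* The time integrands of $J$, $\Theta$ and $Q_<$ have size $g^2$. For the first two, discard ages $t-s>\tau$ and use (11).

For $Q_<$, the Burkholder–Davis–Gundy (BDG) inequality bounds the contribution of ages above $\tau/2$ by

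$$C\int_kk\,g_k^2e^{-\lambda_k\tau/4}\lesssim g^2/\tau .$$

The same inequality bounds the full integrand by $Cg^2$. In the remaining ages, replace $\sigma dW_s=dx_s-b_sds$ by $dx_s-b_s^{[\tau/2]}ds$. This costs $\lesssim g^2n^\epsilon/\tau$. For $\tau<2$, the zero approximation suffices.

Equation (A4) and the Itô isometry now give $\|J\|_2+\|Q\|_2\lesssim g^2\sqrt n$. By (A5), $\|I\|_2\lesssim g\sqrt n$ and

$$\langle|I+J|^2\rangle=2\langle\Theta\rangle+O(g^3n).$$

*Evaluation.* By (A4), the rates involving $J$, $Q_<$ and $\Theta$ can be evaluated at finite $n$ with error $O(g^2n^{\epsilon-1/2})$. We also have $\|\sup_{t\le n}|x_t-\sigma W_t|\|_p\lesssim gn^{1+\epsilon}$. Replacing $x$ by $\sigma W$ in the exponentials therefore changes $J,Q_<,\Theta$ by $O(g^3n^{2+\epsilon})$ in $L^2$. It changes the rates by $O(g^3n^{3/2+\epsilon})$. For $n=g^{-1/2}$, both errors are $O(g^{11/5})$.

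With $\tau=t-s>0$, the remaining averages are

$$\langle e^{i\sigma k\cdot(W_t-W_s)}W_n\rangle=i\sigma k\tau\,e^{-D_0k^2\tau},$$

$$\langle e^{i\sigma k\cdot(W_t-W_s)}\,dW_s\,W_n^{\mathsf T}\rangle=(\mathbb 1-\sigma^2\tau kk^{\mathsf T})\,e^{-D_0k^2\tau}ds .$$

Substitution in (A6) gives the integrals in (15) and (16). By (11), their finite-time correction is $O(g^2n^{-1}\ln n)$. ∎

### 7. Proof of Theorem 3

Put $v_b=\sqrt{D_b/\tau_b}$, $B=v_b^{-3/2}$ and $\gamma_k=\frac16\min(kv_b,k^2v_b^2\tau_b)$.

*Kernels.* The convex function $s-1+e^{-s}$ is at least $s-1$, and at least $s^2/3$ on $[0,1]$. Equation (4) therefore gives $F_k^A(t)\le e^{1-2\gamma_kt}$. By (5),

$$\alpha_k\mu_bk^2\int_0^\infty e^{\gamma_kt}F_k(t)\,dt\lesssim v_b^{-1}.$$

For large $v_b$, the Neumann series for $1/\mathcal E_k$ converges in this weighted norm. It yields

$$|\chi_k(t)|\lesssim k^2e^{-\gamma_kt},\qquad|S_k(t)|\lesssim e^{-\gamma_k|t|},\qquad|S_k(t)-F_k(t)|\lesssim v_b^{-1}e^{-\gamma_k|t|}.\tag{A7}$$

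Since $\gamma_k^{-1}\lesssim(kv_b)^{-1}+(kv_b)^{-2}$ and $d\ge2$,

$$\int_k\frac{k^2g_k^2}{\gamma_k}\lesssim\frac1{v_b},\qquad\int_kg_k^2\Big[\frac{k^2+k^3+k^4}{\gamma_k^{3/2}}+\frac{k^3+k^4}{\gamma_k^2}\Big]\lesssim B.\tag{A8}$$

Every estimate by $B$ below follows from (A7) and (A8).

*The terms $J$ and $\Theta$.* Use $|\sin(k\cdot y)|\le k|y|$ and $\|x_t-x_{t-\tau}\|_p\lesssim\sqrt\tau+n^\epsilon\tau$. They give $\|M_t\|_p\lesssim Bn^\epsilon$. Ages above $\tau$ contribute at most $C\int_kk^3g_k^2e^{-\gamma_k\tau}/\gamma_k\lesssim B/\tau$. Thus $M_t$ has size $B$, and $\|J\|_2\lesssim B\sqrt n$.

Let $\Theta_0$ be $\Theta$ with $x_t-x_s$ replaced by zero. The same displacement bound gives

$$\langle\Theta\rangle=\Theta_0+O(Bn^{1+\epsilon}),\qquad\Theta_0=dnD_1+O(B\sqrt n),\qquad D_1=\frac1d\int_0^\infty{\rm tr}\,\Gamma(0,t)\,dt .$$

*The term $Q$.* Write $Q_<=L+R$, where $L$ uses $\Gamma(0,t-s)$. The Itô isometry gives

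$$\sigma\langle L\cdot W\rangle=\Theta_0,\qquad\|L\|_2+\|Q_>\|_2\lesssim\sqrt n/v_b .$$

We claim that $\|R\|_2\lesssim B\sqrt n$. Split its time integrand at age $t-s=1$.

By BDG, ages above $\tau\ge1$ contribute at most

$$C\int_kk^2g_k^2\gamma_k^{-1/2}e^{-\gamma_k\tau}\lesssim B/\tau .$$

Replacing $b$ by its window approximation in the ages above 1 costs at most $Cn^\epsilon\tau^{-1}\int_kk^2g_k^2\gamma_k^{-1}e^{-\gamma_k}\lesssim Bn^\epsilon/\tau$. This part therefore has size $B$.

For ages below 1, fix $t$ and $k$ and define the martingale

$$\Xi_r=\mu_t^2g_k^2\int_{(t-1)_+}^rS_k(t-s)e^{-ik\cdot x_s}\,k\cdot dW_s,\qquad\|\Xi_r\|_p\lesssim kg_k^2\gamma_k^{-1/2}e^{-\gamma_k(t-r)}.$$

The contribution of these ages is $\sigma^{-1}\int_kk\,[e^{ik\cdot x_t}\Xi_t-\int e^{ik\cdot x_r}d\Xi_r]$. Apply Itô's product rule. The covariation term is odd in $k$ and integrates to zero, which leaves

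$$\frac1\sigma\int_kk\int_{(t-1)_+}^t\Xi_r\,e^{ik\cdot x_r}\big[i\sigma k\cdot dW_r+(ik\cdot b_r-D_0k^2)\,dr\big].$$

For the $dW_r$ term, integrate over $t$ and exchange the integrals. The resulting integrand is adapted and has $L^2$ norm $\lesssim\int_kk^3g_k^2\gamma_k^{-3/2}\lesssim B$. This term therefore contributes $O(B\sqrt n)$.

The $dr$ term has $L^p$ norm $\lesssim n^\epsilon\int_k(k^3+k^4)g_k^2\gamma_k^{-3/2}\lesssim Bn^\epsilon$. For its window approximation, replace $b$ by $b^{[\tau-1]}$, both explicitly and within $dW$. The error is $\lesssim Bn^\epsilon/\tau$, where the replacement within $dW$ uses $\int_0^1se^{-\gamma_ks}ds\lesssim\gamma_k^{-3/2}$. So this term also has size $B$.

Both parts of size $B$ have mean zero by reflection symmetry. Equation (A4) proves the claim.

*Transport coefficients.* Equation (A5) now gives $\|I\|_2\lesssim\sqrt{n/v_b}$, and

$$\langle(I+J)\cdot W\rangle=O(Bn^{1+\epsilon}),\qquad\langle|I+J|^2\rangle=2dnD_1+O(Bn^{1+\epsilon}).$$

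Choose $n=v_b^4$. By (A4), the finite-time errors in $D_{\rm eff}$ and $\mu_{\rm eff}$ are $O(n^{\epsilon-1/2})$, uniformly in $v_b$. After renaming $\epsilon$,

$$\mu_{\rm eff}=\mu_t+O(v_b^{-3/2+\epsilon}),\qquad D_{\rm eff}=D_0+D_1+O(v_b^{-3/2+\epsilon}).$$

It remains to evaluate $D_1$. For $kv_b\tau_b\ge1$, use

$$|F_k(t)-e^{-k^2v_b^2t^2/2}|\le F_k^A(t)\Big(\lambda_kt+\frac{k^2v_b^2t^3}{6\tau_b}\Big).$$

For $kv_b\tau_b<1$, both functions have time integrals $O((kv_b)^{-2})$. In either case,

$$\int_0^\infty F_k(t)\,dt=\frac{\sqrt{\pi/2}}{kv_b}+O\Big(\frac{1+k^{-2}}{v_b^2}\Big).$$

With (A7), this gives

$$D_1=\frac{\mu_t^2}{d\,v_b}\sqrt{\frac\pi2}\int_k|k|\,g_k^2+O(v_b^{-2}),$$

and (18) follows. ∎
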